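\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Waff}{\widetilde{W}}
\newcommand{\Saff}{\widetilde{S}}
\newcommand{\Red}{\mathtt{Red}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Dickson's lemma and cells in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunnells proved that the reduced expressions of the elements of a
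Kazhdan--Lusztig cell in an affine Weyl group form a regular language.
His proof rests on Du's decomposition of left cells into polyhedra,
and through it on Lusztig's $a$-function. We give a short elementary
proof that uses neither. All we need to know about a cell is that it
is order-convex in the weak order; Dickson's lemma does the rest. The
same argument proves the theorem for unequal parameters and recovers
the polyhedral decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{} Kazhdan and Lusztig \cite{kl} attached to any Coxeter
system $(W,S)$ three partitions of $W$, into left, right, and
two-sided \emph{cells}. These govern much of the representation theory
of the Hecke algebra. They are defined through the top coefficients of
Kazhdan--Lusztig polynomials, and when $W$ is infinite the definition
gives no hint that a cell has a finite description.

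\subsection{} Casselman proposed that such a description always
exists, in the form of a finite state automaton. For $C\subset W$,
write $\Red(C)$ for the set of words in the alphabet $S$ that are
reduced expressions of elements of $C$.

\begin{conjecture}[Casselman]\label{conj:casselman}
If $S$ is finite and $C$ is a cell of $W$, then $\Red(C)$ is a regular
language.
\end{conjecture}

In type $\widetilde{A}_n$ this follows from Shi's description of the
cells \cite{shi} and the automata of Eriksson \cite{eriksson} and
Headley \cite{headley}. Gunnells \cite{gunnells} proved it for every
affine Weyl group $\Waff$. He checks, by a case analysis on roots,
that the regions of each extended Shi arrangement are the states of an
automaton for $\Red(\Waff)$. He then applies a theorem of Du
\cite{du}, which says that a left cell is a finite union of polyhedra
bounded by root hyperplanes. Most of the difficulty lies in Du's
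theorem. It is proved by an induction over sign types that depends on
the boundedness of Lusztig's $a$-function \cite{cellsI}. We know of no
other published proof covering all affine types. Guilhot, Little, and
Parkinson \cite[\S1]{glp} point out that Du's theorem is essential to
this argument and is not readily available for unequal parameters.

\subsection{} We give a direct proof of Gunnells's theorem (Theorem
\ref{thm:main} and Corollary \ref{cor:all}). It has two parts.

A word $\bw$ in the generators describes a walk through the alcoves.
We record, for each root, how many steps of the walk are taken in the
direction of that root, and obtain a vector $n_{\bw}$. An automaton
can keep track of $n_{\bw}$ up to any fixed cutoff. Dickson's lemma
then shows that a language is regular provided that it contains every
word whose vector lies between the vectors of two of its members
(Proposition \ref{prop:regular}).

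The second part is to see that $\Red(C)$ has this property when $C$ is
a left cell. This comes down to the triangle inequality and the fact
that $P_{w,sw}=1$ when $sw>w$.

Apart from the definition of cells, this value of $P_{w,sw}$ is the
only input from Kazhdan--Lusztig theory. There is no case analysis,
and we do not need to know beforehand that $\Red(\Waff)$ is regular.
The proof applies unchanged to unequal parameters (Corollary
\ref{cor:unequal}), which answers the question about regularity raised
in \cite[Remark 4.10]{gunnells}. Du's theorem, in the form used by
Gunnells, becomes a consequence (Corollary \ref{cor:du}).

\subsection{Earlier ideas} The closest precedent for our method is due
to Hultman \cite{hultman}. He applied a form of Dickson's lemma to the
coordinates of alcoves to show that the weak order on $\Waff$ has no
infinite antichain. The link between well-quasi-orders and regular
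languages is due to Ehrenfeucht, Haussler, and Rozenberg \cite{ehr},
and Neumann and Shapiro \cite{ns} used similar finiteness arguments
for geodesics in virtually abelian groups. On reduced words our
automata record the same information as those of
\cite{eriksson,headley,gunnells}. That the Kazhdan--Lusztig preorder
is monotone along the weak order goes back to \cite{kl}. What we add
is the observation that this monotonicity, combined with Dickson's
lemma, already forces cells to be regular.

\section{Background}\label{s:background}

\subsection{} We follow the conventions of \cite{gunnells}; the facts
about alcoves can be found in \cite[Chapter 4]{humphreys}. Fix an
irreducible reduced root system $\Phi$ spanning a Euclidean space $V$,
with positive roots $\Phi^+$. The \emph{root hyperplanes}
\[
H_{\alpha,k}=\{v\in V\mid (\alpha,v)=k\},\qquad \alpha\in\Phi^+,\ k\in\Z,
\]
are pairwise distinct and cut $V$ into \emph{alcoves}. The reflections
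in them generate the affine Weyl group $\Waff$, which we let act on
the right. It permutes the root hyperplanes and the alcoves. Its
Coxeter generators $\Saff$ are the reflections in the walls of the
alcove $A_0$ on which $0<(\alpha,v)<1$ for all $\alpha\in\Phi^+$. The
linear part of $s\in\Saff$ induces an involution $\sigma_s$ of $\Phi$.

The length $\ell(w)$ is the number of root hyperplanes separating
$A_0$ from $A_0\cdot w$ \cite[\S4.5]{humphreys}. Hence $\ell(zy^{-1})$
is the number separating $A_0\cdot y$ from $A_0\cdot z$. For
$\alpha\in\Phi^+$ let $b_w(\alpha)$ be the integer part of
$(\alpha,v)$ for $v\in A_0\cdot w$. Counting the separating
hyperplanes one root at a time gives
\begin{equation}\label{eq:distance}
\ell(zy^{-1})=\sum_{\alpha\in\Phi^+}|b_z(\alpha)-b_y(\alpha)|.
\end{equation}

The \emph{left weak order} is defined by $y\preceq z$ if
$\ell(z)=\ell(zy^{-1})+\ell(y)$. Equivalently, $z$ can be reached from
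$y$ by successive left multiplications by generators, each of which
increases the length. A set $C\subset\Waff$ is \emph{order-convex} if
$x\preceq y\preceq z$ and $x,z\in C$ imply $y\in C$.

\subsection{}\label{ss:cells} For $u<w$ in the Bruhat order, the
Kazhdan--Lusztig polynomial $P_{u,w}$ has degree at most
$(\ell(w)-\ell(u)-1)/2$. The two elements are \emph{joined} if this
degree is attained. By \cite[Lemma 2.6]{kl},
\begin{equation}\label{eq:kl}
P_{u,w}=1\quad\text{if $u<w$ and $\ell(w)=\ell(u)+1$,}
\end{equation}
so such a pair is always joined.

Put $L(w)=\{s\in\Saff\mid \ell(sw)<\ell(w)\}$. Let $\Gamma_L$ be the
directed graph on $\Waff$ with an arrow $x\to y$ whenever $x$ and $y$
are joined and $L(x)\not\subset L(y)$. Let $\Gamma_R$ be its image
under $w\mapsto w^{-1}$. The \emph{left}, \emph{right}, and
\emph{two-sided cells} of \cite{kl} are the strongly connected
components of $\Gamma_L$, $\Gamma_R$, and $\Gamma_L\cup\Gamma_R$,
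respectively.

\subsection{} A \emph{finite state automaton} over $\Saff$ has a
finite set $Q$ of states, an initial state, a transition function
$\tau\colon Q\times\Saff\to Q$, and a set $F\subset Q$ of accepting
states. It reads a word from left to right, passing from $q$ to
$\tau(q,s)$ on the letter $s$, and accepts the word if it finishes in
$F$. A language is \emph{regular} if it is the set of words accepted
by such an automaton. Finite unions and reversals of regular languages
are regular \cite[Chapter 3]{hu}.

Let $\N=\{0,1,2,\dotsc\}$, and order $\N^\Phi$ coordinatewise. A
subset $U$ is an \emph{upper set} if $p\in U$ and $p\le p'$ imply
$p'\in U$. For $p\in\N^\Phi$ and $N\in\N$, let $[p]_N$ be the vector
with coordinates $\min(p(\alpha),N)$. We use Dickson's lemma
\cite{dickson} in the following form.

\begin{lemma}\label{lem:dickson}
Let $U\subset\N^\Phi$ be an upper set. For all sufficiently large $N$
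and all $p\in\N^\Phi$, we have $p\in U$ if and only if $[p]_N\in U$.
\end{lemma}

\begin{proof}
Every infinite sequence in $\N$ has an infinite weakly increasing
subsequence: take a least term, then a least term among the later
ones, and so on. Treating the coordinates in turn, we get the same
statement for $\N^\Phi$. The minimal elements of $U$ are pairwise
incomparable, so there are only finitely many of them. Let $N$ be at
least as large as all their coordinates. If $p\in U$, then $p\ge m$
for some minimal $m\in U$, whence $[p]_N\ge m$ and $[p]_N\in U$. The
converse holds because $[p]_N\le p$.
\end{proof}

\section{The counting automaton}\label{s:automaton}

\subsection{} A \emph{step} is an ordered pair $(A,B)$ of alcoves
separated by exactly one root hyperplane. Its \emph{direction} is the
unique root in $\Phi$ that is perpendicular to this hyperplane and
points from the side of $A$ to the side of $B$. A generator $s$
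carries steps of direction $\alpha$ to steps of direction
$\sigma_s(\alpha)$. Let $e_s\in\N^\Phi$ be the vector with a $1$ at
the direction of the step $(A_0,A_0\cdot s)$, and $0$ elsewhere.

We write words in boldface. Let $\bw=s_1\dotsb s_k$ be any word in
$\Saff$, reduced or not. We denote its number of letters by $|\bw|$
and its product in $\Waff$ by $w$. Its \emph{walk} is the sequence of
alcoves
\[
A_0,\quad A_0\cdot s_k,\quad A_0\cdot s_{k-1}s_k,\quad\dotsc,\quad
A_0\cdot s_1\dotsb s_k=A_0\cdot w.
\]
Two consecutive terms have the form $A_0\cdot x$, $A_0\cdot sx$, and
so make a step. Define $n_{\bw}\in\N^\Phi$ by letting
$n_{\bw}(\alpha)$ be the number of these steps with direction
$\alpha$. Then
\begin{align}
|\bw|&=\sum_{\alpha\in\Phi}n_{\bw}(\alpha),\label{eq:total}\\
b_w(\alpha)&=n_{\bw}(\alpha)-n_{\bw}(-\alpha)
   \qquad(\alpha\in\Phi^+),\label{eq:net}\\
n_{\bw s}&=e_s+n_{\bw}\circ\sigma_s
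   \qquad(s\in\Saff).\label{eq:update}
\end{align}
The first identity counts all the steps. For the second, the integer
part of $(\alpha,v)$ is $0$ on $A_0$. It rises by one at each step of
direction $\alpha$, falls by one at each step of direction $-\alpha$,
and is unchanged at the others. For the third, the walk of $\bw s$
consists of the step $(A_0,A_0\cdot s)$ followed by the image under
$s$ of the walk of $\bw$.

\subsection{} Say that a language $\sL$ over $\Saff$ is
\emph{saturated} if, for every word $\by$,
\[
\bx,\bz\in\sL\ \text{ and }\ n_{\bx}\le n_{\by}\le n_{\bz}
\quad\Longrightarrow\quad \by\in\sL.
\]

\begin{proposition}\label{prop:regular}
A saturated language $\sL$ is regular. More precisely, for all
sufficiently large $N$ it is accepted by an automaton whose state
after reading a word $\bw$ is $[n_{\bw}]_N$.
\end{proposition}

\begin{proof}
Let $\sA_N$ have the set of states $Q=\{0,\dotsc,N\}^\Phi$, the
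initial state $0$, and the transition function
\[
\tau(q,s)=[\,e_s+q\circ\sigma_s\,]_N .
\]
For $a,\epsilon\in\N$ we have
$\min(\epsilon+\min(a,N),N)=\min(\epsilon+a,N)$. By \eqref{eq:update}
and induction on $|\bw|$, the state after reading $\bw$ is therefore
$[n_{\bw}]_N$.

It remains to choose $N$ and the accepting states. Put
\begin{align*}
U&=\{p\in\N^\Phi\mid p\ge n_{\bx}\text{ for some }\bx\in\sL\},\\
D&=\{p\in\N^\Phi\mid p\le n_{\bz}\text{ for some }\bz\in\sL\}.
\end{align*}
Since $\sL$ is saturated, $\bw\in\sL$ if and only if
$n_{\bw}\in U\cap D$. Both $U$ and the complement of $D$ are upper
sets. If $N$ is large enough for Lemma \ref{lem:dickson} to apply to
both, then $n_{\bw}\in U\cap D$ if and only if
$[n_{\bw}]_N\in U\cap D$. Hence $\sA_N$, with accepting states
$Q\cap U\cap D$, accepts exactly $\sL$.
\end{proof}

\begin{remark}
In type $\widetilde{A}_1$, take $A_0=(0,1)$ and let $s,t$ be the
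reflections in $0$ and $1$. Write $n_{\bw}$ as the pair
$(i,j)=(n_{\bw}(\alpha),n_{\bw}(-\alpha))$. The letter $s$ sends
$(i,j)$ to $(j,i+1)$, and $t$ sends it to $(j+1,i)$. In $\sA_1$ the
nonreduced words lead to $(1,1)$. The states $(0,0)$, $(0,1)$, $(1,0)$
receive the empty word, the reduced words ending in $s$, and the
reduced words ending in $t$. These are the languages of the three left
cells.
\end{remark}

\section{Cells and saturated languages}\label{s:cells}

\subsection{} To prove the main theorem we show that the language of a
left or two-sided cell is saturated. The first lemma passes from
vectors to the weak order. For reduced words it is the familiar
description of that order by separating hyperplanes; we need to allow
the smaller word to be arbitrary.

\begin{lemma}\label{lem:compare}
If $\bz$ is reduced and $n_{\by}\le n_{\bz}$, then $\by$ is reduced
and $y\preceq z$.
\end{lemma}

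\begin{proof}
Put $d=n_{\bz}-n_{\by}\in\N^\Phi$. By \eqref{eq:distance},
\eqref{eq:net}, and \eqref{eq:total},
\[
\ell(zy^{-1})=\sum_{\alpha\in\Phi^+}|d(\alpha)-d(-\alpha)|
\le\sum_{\alpha\in\Phi}d(\alpha)=|\bz|-|\by|.
\]
Since $\ell(y)\le|\by|$, it follows that
\[
\ell(z)\le\ell(zy^{-1})+\ell(y)\le(|\bz|-|\by|)+|\by|=\ell(z).
\]
So equality holds throughout. This gives $\ell(y)=|\by|$ and
$y\preceq z$.
\end{proof}

\begin{lemma}\label{lem:convex}
Left cells and two-sided cells are order-convex.
\end{lemma}

\begin{proof}
Suppose $\ell(sw)>\ell(w)$. Then $sw$ and $w$ are joined by
\eqref{eq:kl}, and $s$ lies in $L(sw)$ but not in $L(w)$. Thus
$\Gamma_L$ has an arrow $sw\to w$. Consequently, if
$x\preceq y\preceq z$, then $\Gamma_L$ has a directed path from $z$
through $y$ to $x$. If $x$ and $z$ lie in one left (respectively,
two-sided) cell, there is also a directed path from $x$ to $z$ in
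$\Gamma_L$ (respectively, $\Gamma_L\cup\Gamma_R$). Hence $y$ lies in
that cell.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a left cell or a two-sided cell of $\Waff$, or more
generally any order-convex subset. Then $\Red(C)$ is saturated, and
hence regular.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:convex}, $C$ is order-convex in every case. Let
$\bx,\bz\in\Red(C)$, and let $\by$ be a word with
$n_{\bx}\le n_{\by}\le n_{\bz}$. Lemma \ref{lem:compare} shows that
$\by$ is reduced and $y\preceq z$. Applied again, now to $\bx$ and
$\by$, it gives $x\preceq y$. Therefore $y\in C$ and $\by\in\Red(C)$.
So $\Red(C)$ is saturated, and Proposition \ref{prop:regular} applies.
\end{proof}

\begin{corollary}\label{cor:all}
The language $\Red(C)$ is regular for every left, right, or two-sided
cell $C$ of $\Waff$.
\end{corollary}

\begin{proof}
If $C$ is a right cell, then $C^{-1}$ is a left cell, and $\Red(C)$ is
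the reversal of $\Red(C^{-1})$.
\end{proof}

In \cite{gunnells}, two-sided cells are introduced instead through the
equivalence relation generated by the left and right cells. A class of
that relation is a union of left cells, and $\Waff$ has only finitely
many left cells \cite{cellsII}. So the corollary holds with that
definition too, by the same deduction as in
\cite[Corollary 4.7]{gunnells}. We use this finiteness nowhere else.

\subsection{} We record two further consequences. Give the generators
positive integer weights, with conjugate generators having equal
weight. Let $\{c_w\}$ be the Kazhdan--Lusztig basis of the resulting
Hecke algebra \cite[Chapter 5]{unequal}. The cells for these
parameters are defined as in \S\ref{ss:cells}, except that $\Gamma_L$
now has an arrow $x\to y$ whenever $c_x$ occurs in $c_sc_y$ for some
$s\in\Saff$ \cite[\S8.1]{unequal}.

\begin{corollary}\label{cor:unequal}
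For any choice of weights, $\Red(C)$ is regular for every left, right,
or two-sided cell $C$ of $\Waff$.
\end{corollary}

\begin{proof}
If $\ell(sw)>\ell(w)$, then $c_{sw}$ occurs in $c_sc_w$ with
coefficient $1$ \cite[Theorem 6.6]{unequal}. So $\Gamma_L$ still has
the arrow $sw\to w$, and Lemma \ref{lem:convex} holds with the same
proof. Now apply Theorem \ref{thm:main}, and use reversal for right
cells.
\end{proof}

\begin{corollary}\label{cor:du}
Let $C$ be a left or two-sided cell, for any choice of weights. For
all sufficiently large $N$, the alcoves $A_0\cdot w$ with $w\in C$ are
exactly those lying in a certain set of regions of the finite
arrangement
\[
\{H_{\alpha,k}\mid \alpha\in\Phi^+,\ 1-N\le k\le N\}.
\]
In particular, the union of their closures is a finite union of
polyhedra bounded by root hyperplanes.
\end{corollary}

\begin{proof}
Let $\bw$ be reduced. By \eqref{eq:total}, \eqref{eq:distance}, and
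\eqref{eq:net},
\[
\sum_{\alpha\in\Phi^+}\bigl(n_{\bw}(\alpha)+n_{\bw}(-\alpha)\bigr)
=\ell(w)
=\sum_{\alpha\in\Phi^+}|n_{\bw}(\alpha)-n_{\bw}(-\alpha)|.
\]
Thus for each $\alpha\in\Phi^+$ one of $n_{\bw}(\pm\alpha)$ vanishes,
and $n_{\bw}(\pm\alpha)=\max(\pm b_w(\alpha),0)$. The coordinate of
$[n_{\bw}]_N$ at $\alpha$ is then the number of $k$ with $1\le k\le N$
for which $H_{\alpha,k}$ separates $A_0$ from $A_0\cdot w$. The
coordinate at $-\alpha$ is the corresponding number for
$1-N\le k\le 0$. So $[n_{\bw}]_N$ depends only on the region
containing $A_0\cdot w$. Since $C$ is order-convex, Theorem
\ref{thm:main} and Proposition \ref{prop:regular} show that for large
$N$ this vector determines whether $w\in C$.
\end{proof}

\begin{remark}
Dickson's lemma gives no bound for $N$. In particular our argument
does not address \cite[Conjecture 4.9]{gunnells}, which predicts a
specific small arrangement whose regions refine all the left cells.
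\end{remark}

\begin{remark}
Order-convexity alone cannot settle Conjecture \ref{conj:casselman}
for other groups. If $W$ is irreducible of finite rank and is neither
finite nor affine, then its weak order has an infinite antichain
\cite[Theorem 1.1]{hultman}. Every subset of an antichain is
order-convex, and there are only countably many regular languages over
$S$. Hence some order-convex $C\subset W$ has $\Red(C)$ not regular.
\end{remark}

\end{document}
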